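\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{clm}[lemma]{Claim}
\newtheorem{defi}[lemma]{Definition}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Hamilton circuits of rigidity matroids in tough graphs\\ and in the random graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on $n\geq d+2$ vertices which is generically globally rigid in $\mathbb{R}^d$ has at least $dn-\binom{d+1}{2}+1$ edges. We call a globally rigid spanning subgraph of exactly this size a \emph{$d$--Hamilton circuit}; for $d=1$ this is a Hamilton cycle. We prove that $G$ contains a $d$--Hamilton circuit in each of the following cases:
\begin{enumerate}
\item $d\geq 2$ and $G$ is $t_d$--tough, for a constant $t_d$ depending only on $d$;
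\item (with high probability) $G$ is the first graph of minimum degree $d+1$ in the random graph process, and $d\leq (1-\varepsilon)\log n/(1-\log 2)$;
\item $\delta(G)\geq (n+d-1)/2$ and $n$ is large in terms of $d$.
\end{enumerate}
The first statement is the analogue of Chv\'atal's toughness conjecture in every dimension $d\geq 2$. The second extends the hitting time theorem of Ajtai, Koml\'os and Szemer\'edi and of Bollob\'as, and strengthens a theorem of Lew, Nevo, Peled and Raz. The third is a sharp extension of Dirac's theorem.
\end{abstract}

\section{Introduction}\label{sec-intro}

Place the vertices of a graph $G$ in $\mathbb{R}^d$ \emph{generically}, that is, with coordinates algebraically independent over $\mathbb{Q}$. The graph is \emph{$d$--rigid} if, for every such placement, each continuous motion preserving the edge lengths preserves all pairwise distances. It is \emph{globally $d$--rigid} if, for every such placement, any other placement in $\mathbb{R}^d$ with the same edge lengths has the same pairwise distances. For $d=1$ and at least three vertices, these properties are connectivity and $2$--connectivity.

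A $d$--rigid graph on $n\geq d+2$ vertices has at least $dn-\binom{d+1}{2}$ edges. Hendrickson \cite{HEN} showed that a globally $d$--rigid graph on $n\geq d+2$ vertices is $(d+1)$--connected, and stays $d$--rigid when any one edge is deleted. It therefore has at least one more edge.

\begin{defi}
Let $G$ be a graph on $n\geq d+2$ vertices. A \emph{$d$--Hamilton circuit} of $G$ is a globally $d$--rigid spanning subgraph with exactly $dn-\binom{d+1}{2}+1$ edges.
\end{defi}

The $1$--Hamilton circuits are the Hamilton cycles. In general, Hendrickson's theorem shows that a $d$--Hamilton circuit is a circuit of full rank in the $d$--dimensional rigidity matroid, as a Hamilton cycle is in the graphic matroid. Circuits of full rank in simplicial matroids were studied by Mathew, Newman, Rabinovich and Rajendraprasad \cite{MNRR}.

Jord\'an and Mih\'alyk\'o \cite{JM} studied the problem of finding a smallest globally $d$--rigid spanning subgraph, which is NP--hard for every $d$. By a theorem of Garamv\"olgyi and Jord\'an \cite{GJ}, every globally $d$--rigid graph has such a subgraph with at most $(d+1)n-\binom{d+2}{2}$ edges, about $n$ more than the lower bound. Vill\'anyi \cite{VIL} proved that connectivity $d(d+1)$ forces global $d$--rigidity, but very unbalanced complete bipartite graphs show that no constant connectivity forces a $d$--Hamilton circuit. Here we show that the lower bound is attained under three classical hypotheses from the theory of Hamilton cycles. We know of no earlier results of this kind for $d\geq 2$.

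\subsection*{Tough graphs}

A graph $G$ is \emph{$t$--tough} if $|S|\geq tc$ whenever $G-S$ has $c\geq 2$ components. Hamiltonian graphs are $1$--tough, and Chv\'atal \cite{CHV} conjectured in 1973 that some constant toughness forces Hamiltonicity. See Christoph, Hunter and Sudakov \cite{CHS} for recent progress on long cycles in tough graphs.

Toughness is necessary in every dimension. Let $H$ be a $d$--Hamilton circuit of $G$ and let $G-S$ have $c\geq 2$ components. For each component $X$, the graph $H-X$ is independent in the rigidity matroid, so at least $d|X|+1$ edges of $H$ meet $X$. Summing over $X$ gives $c\leq d|S|$, so $G$ is $\frac1d$--tough. Our main result is the converse statement in every dimension other than one.

\begin{thm}\label{thmTough}
For every $d\geq 2$ there is a constant $t_d$ such that every $t_d$--tough graph on at least $d+2$ vertices contains a $d$--Hamilton circuit.
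\end{thm}

The theorem applies, for example, to graphs whose connectivity is at least $t_d$ times their independence number. By a result of Gu \cite{GU} it also applies to $k$--regular graphs whose nontrivial eigenvalues are at most $k/(t_d+1)$ in absolute value.

\subsection*{The random graph process}

Let $\{G_t\}$ be the process which adds the edges of $K_n$ one at a time in a uniformly random order. Write $\tau_k$ for the first time at which the minimum degree is $k$, and $\tau_{\mathcal{H}_d}$ for the first time at which there is a $d$--Hamilton circuit.

Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and Bollob\'as \cite{BOL} proved that $\tau_{\mathcal{H}_1}=\tau_2$ with high probability. Lew, Nevo, Peled and Raz \cite{LNPR} proved that, for fixed $d$, the process typically becomes $d$--rigid at time $\tau_d$ and globally $d$--rigid at time $\tau_{d+1}$. Peled and Peleg \cite{PP} found the threshold for $d$--rigidity for all $d=o(\sqrt n)$. It is governed by the minimum degree until $d$ is about $\log n/(1-\log 2)$, and by the number of edges afterwards. We show that the same two obstacles govern Hamilton circuits.

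\begin{thm}\label{thmProcess}
Let $\varepsilon>0$ be fixed and let $1\leq d=o(\sqrt n)$. With high probability
$$\max\Big\{\tau_{d+1},\ dn-\tbinom{d+1}{2}+1\Big\}\ \leq\ \tau_{\mathcal{H}_d}\ \leq\ \max\big\{\tau_{d+1},\ \lceil(1+\varepsilon)dn\rceil\big\}.$$
If $d\leq(1-\varepsilon)\log n/(1-\log 2)$, then with high probability $\tau_{\mathcal{H}_d}=\tau_{d+1}$.
\end{thm}

\subsection*{Graphs of large minimum degree}

Krivelevich, Lew and Michaeli \cite{KLM} showed that minimum degree $(n+d-2)/2$ forces $d$--rigidity when $n$ is large in terms of $d$. For Hamilton circuits we obtain the following, whose case $d=1$ is Dirac's theorem \cite{DIR}.

\begin{thm}\label{thmDirac}
For every $d\geq 1$ and all sufficiently large $n$, every graph on $n$ vertices with minimum degree at least $(n+d-1)/2$ contains a $d$--Hamilton circuit.
\end{thm}

The bound is sharp. Two cliques of nearly equal size sharing $d$ vertices form a graph of minimum degree $\lceil (n+d-1)/2\rceil-1$ which is not $(d+1)$--connected.

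\subsection*{Paper structure}
Section \ref{sec-prelim} lists the results we quote and reduces all three theorems to finding a suitable vertex partition. Sections \ref{sec-tough}, \ref{sec-process} and \ref{sec-dirac} construct this partition in the three settings. Section \ref{sec-remarks} describes what remains open.

\section{Preliminaries}\label{sec-prelim}

Logarithms are natural, and rounding is omitted where it does not matter. We write:
\begin{itemize}
\item $\kappa:=d(d+1)$;
\item $N_G(X)$ for the set of vertices outside $X$ with a neighbour in $X$;
\item $\deg_G(v)$ for the degree of $v$ in $G$.
\end{itemize}

\subsection*{Graph theory}

The first lemma follows at once from Hall's theorem.

\begin{lemma}\label{lemHall}
Let $X,Y$ be disjoint vertex sets and let $a>0$. If every vertex of $X$ has at least $a$ neighbours in $Y$, and every vertex of $Y$ has at most $a$ neighbours in $X$, then $X$ can be matched into $Y$.
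\end{lemma}

\begin{lemma}[Enomoto, Jackson, Katerinis, Saito \cite{EJKS}]\label{lemFactor}
Every $k$--tough graph on $n\geq k+1$ vertices, with $kn$ even, has a $k$--regular spanning subgraph.
\end{lemma}

\begin{lemma}[Mader \cite{MAD}]\label{lemMader}
Every graph of average degree at least $4k$ has a $k$--connected subgraph.
\end{lemma}

A graph on $n\geq 3$ vertices is a \emph{$C$--expander} if $|N(X)|\geq C|X|$ whenever $|X|<n/2C$, and any two disjoint sets of size at least $n/2C$ are joined by an edge.

\begin{lemma}[Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, Sudakov \cite{DMMPS}]\label{lemExp}
There is a constant $C_0\geq 2$ such that every $C_0$--expander is Hamiltonian.
\end{lemma}

\subsection*{Rigidity}

We use the following standard facts; see \cite{GSS}. The $d$--dimensional rigidity matroid is defined on the pairs of vertices. A complete graph on $m$ vertices has rank $\binom m2$ if $m\leq d+1$, and rank $dm-\binom{d+1}{2}$ if $m\geq d+1$. Thus each additional vertex raises the rank of a complete graph by at most $d$.

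The \emph{closure} $\cl(G)$ is the graph on $V(G)$ formed by all pairs spanned by $E(G)$ in this matroid. The graph $G$ is $d$--rigid exactly when $\cl(G)$ is complete. Hence the vertex set of any $d$--rigid subgraph of $\cl(G)$ is a clique of $\cl(G)$.

\begin{lemma}\label{lemBasic}
Adding a vertex with at least $d$ neighbours to a $d$--rigid graph gives a $d$--rigid graph. The union of two $d$--rigid graphs with at least $d$ common vertices is $d$--rigid.
\end{lemma}

\begin{lemma}[Vill\'anyi \cite{VIL}]\label{lemVil}
Every $\kappa$--connected graph is $d$--rigid.
\end{lemma}

\begin{lemma}[Tanigawa \cite{TAN}]\label{lemTan}
Let $w$ be a vertex of degree at least $d+1$ in a graph $H$. Suppose that $H-w$ is $d$--rigid, and that it becomes globally $d$--rigid when all edges between neighbours of $w$ are added. Then $H$ is globally $d$--rigid.
\end{lemma}

\subsection*{Good partitions}

Our circuits consist of a rigid core and a tree of vertices of degree $d+1$.

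\begin{lemma}\label{lemTree}
Let $V(H)$ be partitioned into $K$ and $W\neq\emptyset$, where $|K|\geq d+1$ and $H[K]$ is $d$--rigid. Let $T$ be a spanning tree of $H[W]$. Suppose that every $w\in W$ has at least $d+1-\deg_T(w)$ neighbours in $K$, and that every vertex of $K$ has a neighbour in $W$. Then $H$ is globally $d$--rigid.
\end{lemma}

\begin{proof}
We use induction on $|W|$. If $W=\{w\}$, then $w$ is adjacent to all of $K$, and Lemma \ref{lemTan} applies because complete graphs are globally $d$--rigid.

Otherwise, let $w$ be a leaf of $T$ and let $w'$ be its neighbour in $T$. Then $\deg_H(w)\geq d+1$. Root $T$ at $w$ and add the other vertices of $W$ to $H[K]$, children before parents. When $u$ is added, it is adjacent to its $\deg_T(u)-1$ children and to at least $d+1-\deg_T(u)$ vertices of $K$. So $H-w$ is $d$--rigid by Lemma \ref{lemBasic}.

Let $H'$ be obtained from $H-w$ by adding all edges between neighbours of $w$. In $H'$ the vertex $w'$ is adjacent to all the neighbours that $w$ had in $K$. Hence every vertex of $K$ has a neighbour in $W\setminus\{w\}$, and $w'$ has at least $d$ neighbours in $K$. If $|W|\geq 3$, this is as many as the tree $T-w$ requires. If $|W|=2$, then $w'$ is adjacent to all of $K$, which is again enough. By induction $H'$ is globally $d$--rigid, and by Lemma \ref{lemTan} so is $H$.
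\end{proof}

\begin{defi}
A partition $(K,W)$ of $V(G)$ with $|K|\geq d+1$ and $|W|\geq 2$ is \emph{good} if
\begin{itemize}
\item[(G1)] $G[K]$ is $d$--rigid;
\item[(G2)] every vertex of $W$ has at least $d$ neighbours in $K$;
\item[(G3)] there are a spanning tree $T$ of $G[W]$ and a map $f:K\to W$, sending each vertex to one of its neighbours, such that $\deg_T(w)+|f^{-1}(w)|\leq d+1$ for all $w\in W$.
\end{itemize}
\end{defi}

\begin{lemma}\label{lemGood}
A graph with a good partition contains a $d$--Hamilton circuit.
\end{lemma}

\begin{proof}
Take a $d$--rigid spanning subgraph of $G[K]$ with $d|K|-\binom{d+1}{2}$ edges, and add $T$. Join each $w\in W$ to exactly $d+1-\deg_T(w)\leq d$ of its neighbours in $K$, including all of $f^{-1}(w)$. The resulting graph is globally $d$--rigid by Lemma \ref{lemTree}. The number of its edges meeting $W$ is $(d+1)|W|-(|W|-1)=d|W|+1$, so it has the required size.
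\end{proof}

\section{Tough graphs}\label{sec-tough}

Here we prove Theorem \ref{thmTough}. Fix $d\geq 2$ and set
$$r=\kappa+1,\qquad g=12r,\qquad \rho=6g+2.$$
Define $\alpha$ by $r\sum_{i=1}^{3g}2^i\alpha=1/10$, and fix reals $\alpha>\lambda_1>\dots>\lambda_\ell>0$ with sum $9/10$. Let $k$ be an even integer which is large in terms of all these constants, and put $t_d=13rk^{\rho+1}$.

The graph $K_{d+2}$ is itself a $d$--Hamilton circuit. A larger complete graph has a good partition with $|K|=d+1$, in which $T$ is a path and $f$ maps $K$ to its two ends. So let $G$ be $t_d$--tough and not complete. Then $G$ is connected and has more than $k$ vertices.

The theorem follows from two lemmas. We call a neighbour in a subgraph $R$ an \emph{$R$--neighbour}.

\begin{lemma}\label{lemClasses}
There are a $k$--regular spanning subgraph $R$ of $G$ and a partition of $V(G)$ into classes $A_{j,i}$ $(j\in[r],\ i\in[3g])$ and $L_1,\dots,L_\ell$, such that every vertex has $2^i\alpha k\pm k^{2/3}$ $R$--neighbours in each $A_{j,i}$, and $\lambda_ik\pm k^{2/3}$ $R$--neighbours in each $L_i$.
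\end{lemma}

Fix such $R$ and classes, and let $A$ be the union of all the $A_{j,i}$.

\begin{lemma}\label{lemTrees}
There are a set $Z\subseteq V(G)$ and vertex disjoint trees $T_1,\dots,T_r$ in $G$ such that
\begin{itemize}
\item every vertex has at most $6g$ $R$--neighbours in $Z$;
\item $A_{j,1}\setminus Z\subseteq V(T_j)\subseteq A\cup Z$ for every $j$;
\item each $T_j$ has maximum degree at most $3$, and the vertices of $A_{j,1}\setminus Z$ have degree at most $2$ in it.
\end{itemize}
\end{lemma}

We first deduce the theorem. Let $L_0'=A_{r,1}\setminus Z$, let $L_i'=L_i\setminus Z$ for $i\in[\ell]$, and let $L'=L_1'\cup\dots\cup L_\ell'$. Since $2\alpha>\lambda_1>\dots>\lambda_\ell$ and $k$ is large, Lemma \ref{lemHall} gives a matching of $L_i'$ into $L_{i-1}'$ for each $i\in[\ell]$. Adding these matchings to $T_r$ gives a tree $T$ on $W:=V(T_r)\cup L'$. It has maximum degree at most $3$, and the vertices of $L'$ have degree at most $2$.

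Let $K=V(G)\setminus W$. It contains $T_1,\dots,T_\kappa$, and every vertex of $G$ has a neighbour in each of these trees. This gives (G2), and also $|K|\geq 2\kappa$. Deleting fewer than $\kappa$ vertices from $G[K]$ leaves one of these trees intact, and so leaves a connected graph. Hence (G1) holds by Lemma \ref{lemVil}.

Finally, $K\subseteq A\cup Z$, so every vertex has at most $k/2$ $R$--neighbours in $K$. Every vertex also has at least $k/2$ $R$--neighbours in $L'$. By Lemma \ref{lemHall} there is a matching $f$ of $K$ into $L'$, and (G3) holds because $d+1\geq 3$. Lemma \ref{lemGood} now gives Theorem \ref{thmTough}.

\subsection{Proof of Lemma \ref{lemClasses}}

The subgraph $R$ exists by Lemma \ref{lemFactor}. Put each vertex independently into $A_{j,i}$ with probability $2^i\alpha$, and into $L_i$ with probability $\lambda_i$. By Hoeffding's inequality, a given vertex violates one of the required estimates with probability at most $2(3gr+\ell)\exp(-2k^{1/3})$. This event is mutually independent of all but at most $k^2$ of the other such events. For large $k$ the Lov\'asz Local Lemma gives the partition. \qed

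\subsection{Proof of Lemma \ref{lemTrees}}

We start from many short paths and join them by paths with at most two inner vertices. Connectors of this kind were used by Censor-Hillel, Ghaffari and Kuhn \cite{CGK} to build connected dominating sets. A connector for one tree may have to take vertices from another tree. We resolve these conflicts by a lexicographic exchange argument, modelled on that of Haxell \cite{HAX}; see Aharoni and Berger \cite{AB} for a related theorem on matroids.

\subsubsection*{Bars and links}

By Lemma \ref{lemHall}, $R$ contains a matching of $A_{j,i}$ into $A_{j,i+1}$ for all $j$ and all $i<3g$. Following these matchings from each vertex of $A_{j,1}$ gives a path in $R$ on $3g$ vertices, which we call a \emph{$j$--bar}. All bars are disjoint. Divide each bar into three \emph{thirds} of $g$ consecutive vertices.

A \emph{$j$--link} is a path in $G$ with at most two inner vertices, whose ends lie on two different $j$--bars, and whose inner vertices lie on no $j$--bar. The inner vertices may lie on other bars.

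For each link, and each bar containing one of its inner vertices, fix a third of that bar which contains neither inner vertex. The \emph{footprint} of the link consists of its inner vertices, together with the vertices of these bars outside the fixed thirds. A footprint has at most $6g$ vertices, each within $R$--distance $3g$ of an inner vertex. It does not contain the ends of its own link.

Two links are \emph{close} if an inner vertex of one is within $R$--distance $\rho$ of an inner vertex of the other. Two links \emph{conflict} if they are close, or share an end, or an end of one lies in the footprint of the other. In particular every link conflicts with itself. By the choice of $\rho$:
\begin{itemize}
\item[$(*)$] if two links are not close, then their footprints are disjoint, no bar meets both footprints, and no vertex has an $R$--neighbour in both.
\end{itemize}

We regard a link as an edge joining the two bars that contain its ends. A \emph{forest} is a family of links, no two of which conflict, which is acyclic as a multigraph on the set of bars. It is \emph{complete} if, for each $j$, it connects all the $j$--bars.

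A complete forest gives the lemma. Let $Z$ be the union of its footprints. By $(*)$, every vertex has at most $6g$ $R$--neighbours in $Z$, and what remains of a bar after deleting $Z$ is the whole bar or one of its thirds. The ends of the links are distinct and lie outside $Z$. Let $T_j$ be the union of the $j$--links of the forest and the remaining parts of the $j$--bars. These are vertex disjoint trees of maximum degree at most $3$. A vertex of $A_{j,1}\setminus Z$ is the end of a bar, so it has degree at most $2$ in $T_j$.

Suppose from now on that no forest is complete.

\subsubsection*{Admissible sequences}

Let $\mathcal F$ be a forest and let $x$ be a link. We define a set $B(x)\subseteq\mathcal F$ of \emph{blockers} and a \emph{weight} $\omega(x)$, writing $n=|V(G)|$.
\begin{itemize}
\item If $x$ is close to no link of $\mathcal F$, call $x$ \emph{active}. Let $B(x)$ consist of the links of $\mathcal F$ which conflict with $x$, and put $\omega(x)=|B(x)|$. Note that $\omega(x)<n$.
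\item Otherwise, let $B(x)$ consist of the links of $\mathcal F$ which are close to $x$, and put $\omega(x)=n+|B(x)|$.
\end{itemize}
For a sequence of links $x_1,\dots,x_s$, write $B_{<i}=B(x_1)\cup\dots\cup B(x_{i-1})$. The sequence is \emph{admissible} for $\mathcal F$ if $B(x_i)\neq\emptyset$ for all $i<s$, and for all $i\leq s$:
\begin{itemize}
\item[(A1)] $x_i$ joins two different components of $\mathcal F\setminus B_{<i}$;
\item[(A2)] $x_i$ conflicts with no link of $B_{<i}$, and with no active $x_h$ with $h<i$;
\item[(A3)] $x_i$ is close to no $x_h$ with $h<i$.
\end{itemize}
The empty sequence is admissible. By (A2) the sets $B(x_i)$ are disjoint, so $s\leq|\mathcal F|+1$.

\begin{clm}\label{clmExtend}
If $x_1,\dots,x_s$ is admissible for $\mathcal F$, where $s\geq 0$, and all the sets $B(x_i)$ are nonempty, then the sequence has an admissible extension $x_1,\dots,x_{s+1}$.
\end{clm}

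\begin{proof}
Put $X=\{x_1,\dots,x_s\}$, $B=B_{<s+1}$ and $b=|B|$, so that $s\leq b$. Since $\mathcal F$ is not complete, $\mathcal F\setminus B$ has at least $r+b+1$ components. Choose $j$ so that the number $q$ of components consisting of $j$--bars is as large as possible, and call these components \emph{pieces}. Then $q\geq 2$ and $b<rq$.

Let $Y$ consist of $B$ and the active links of $X$. Call a vertex \emph{free} if it is not an end of a link of $Y$ and lies in no footprint of a link of $Y$. No two links of $Y$ are close, by (A3), the definition of an active link, and the fact that $B\subseteq\mathcal F$. By $(*)$, every bar therefore has at least $g$ vertices outside the footprints of $Y$. The links of $Y$ have at most $4b$ ends, so at most $4b/g<q/3$ bars have no free vertex. Hence at least $2q/3$ pieces, and in particular at least two, have a free vertex on one of their bars. Choose one such vertex in each of these pieces, and call it a \emph{representative}.

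Let $S_0$ be the set of vertices within $R$--distance $\rho$ of some vertex of a link in $X\cup B$. Every vertex outside $S_0$ is free, and so are its $R$--neighbours. Let $S$ be $S_0$ with the representatives removed. Then
$$|S|\leq 8b\,k^{\rho+1}<8rq\,k^{\rho+1}<t_d\cdot\frac{2q}{3}.$$
By toughness, two representatives lie in the same component of $G-S$.

For each vertex $v$ of $G-S$ define a vertex $a(v)$ on a $j$--bar. If $v$ lies on a $j$--bar, put $a(v)=v$. Otherwise $v\notin S_0$, and we let $a(v)$ be an $R$--neighbour of $v$ in $A_{j,1}$. In both cases $a(v)$ is free.

A path in $G-S$ between two representatives has an edge $uv$ such that $a(u)$ and $a(v)$ lie in different pieces. After repetitions are deleted, the walk $a(u),u,v,a(v)$ is a $j$--link $x_{s+1}$ satisfying (A1). Its inner vertices lie outside $S_0$. So it is close to no link of $X\cup B$, and its footprint contains no end of such a link. Its ends are free, and (A2) and (A3) follow.
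\end{proof}

\subsubsection*{The exchange}

Among all forests $\mathcal F$ of maximum size, and all sequences admissible for them, choose a pair for which
$$\big(\omega(x_1),\dots,\omega(x_s),\infty\big)$$
is lexicographically smallest. Extending a sequence makes this vector smaller. So by Claim \ref{clmExtend} we have $s\geq 1$ and $B(x_s)=\emptyset$, which means that $x_s$ conflicts with no link of $\mathcal F$.

As $\mathcal F$ has maximum size, adding $x_s$ creates a cycle. By (A1) this cycle meets $B_{<s}$. Let $h<s$ be the least index for which the cycle contains a link $y\in B(x_h)$. Then $\mathcal F'=(\mathcal F\cup\{x_s\})\setminus\{y\}$ is a forest of the same size.

We compare the blockers for $\mathcal F$ and $\mathcal F'$. By (A2) and (A3), the link $x_s$ is close to no earlier $x_i$, and conflicts with no earlier active $x_i$. For $i<h$ we also have $y\notin B(x_i)$. Hence for $i<h$ the link $x_i$ keeps its status, its blockers and its weight. The weight of $x_h$ decreases: either it keeps its status and loses the blocker $y$, or it becomes active and its weight drops below $n$.

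The cycle avoids $B_{<h}$. So for $i\leq h$, the forests $\mathcal F\setminus B_{<i}$ and $\mathcal F'\setminus B_{<i}$ have the same components. It follows that $x_1,\dots,x_h$ is admissible for $\mathcal F'$, and its vector is lexicographically smaller. This contradiction proves Lemma \ref{lemTrees}. \qed

\section{The random graph process}\label{sec-process}

Here we prove Theorem \ref{thmProcess}. The lower bound follows from Hendrickson's theorem, and the case $d=1$ is the theorem of \cite{AKS,BOL}. So assume that $d\geq 2$ and $\varepsilon\leq 1$.

Generate the process from independent uniform labels in $[0,1]$ on the edges of $K_n$. Let $G(q)$ be the graph of edges with label at most $q$. We will use the following observation twice.

\begin{lemma}\label{lemMindeg}
If $q=o(1)$ and $n\Pr[\Bin(n-1,q)\leq d]\to\infty$, then with high probability $\delta(G(q))\leq d$.
\end{lemma}

\begin{proof}
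Two given vertices both have degree at most $d$ with probability at most $\Pr[\Bin(n-2,q)\leq d]^2\leq(1-q)^{-2}\Pr[\Bin(n-1,q)\leq d]^2$. Apply Chebyshev's inequality to the number of such vertices.
\end{proof}

The second assertion of the theorem follows from the first. Indeed, let $d\leq(1-\varepsilon)\log n/(1-\log 2)$ and $q=2(1+2\gamma)d/n$, where $\gamma>0$ is a constant, small in terms of $\varepsilon$. By Stirling's formula,
$$\Pr[\Bin(n-1,q)=d]\geq\exp\big(-(1-\log 2+4\gamma)d-O(\log\log n)\big)\geq n^{-1+\varepsilon/2}.$$
So with high probability $\tau_{d+1}>|E(G(q))|\geq\lceil(1+\gamma)dn\rceil$, and we apply the first assertion with $\gamma$ in place of $\varepsilon$.

Let $G^*$ be the graph at time $\max\{\tau_{d+1},\lceil(1+\varepsilon)dn\rceil\}$, and set
$$D=\max\Big\{\tfrac12\log n,\ (2+\varepsilon)d\Big\},\qquad p=\frac Dn,\qquad
\beta=\begin{cases}1/10&\text{if } d\leq D/100,\\ 1-\varepsilon/10&\text{otherwise.}\end{cases}$$
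In both cases $\beta D\geq(2+0.7\varepsilon)d$. With high probability the following properties hold:
\begin{itemize}
\item[(P1)] $G(p)\subseteq G^*\subseteq G(100p)$;
\item[(P2)] for any given constant $\theta>0$, every set $X$ with $|X|\leq\theta n/2$ spans at most $\theta D|X|$ edges of $G(p)$;
\item[(P3)] any two disjoint sets of size at least $n/D^{1/3}$ are joined by an edge of $G(p)$.
\end{itemize}
For (P1), the graph $G(p)$ typically has an isolated vertex or fewer than $(1+\varepsilon)dn$ edges. By Chernoff's bound, $G(100p)$ typically has minimum degree at least $50D$. For (P2), the failure probability is at most
$$\sum_{1\leq x\leq\theta n/2}\left(\frac{en}{x}\Big(\frac{ex}{2\theta n}\Big)^{\theta D}\right)^{x}=o(1).$$
For (P3) it is at most $4^n\exp(-nD^{1/3})=o(1)$.

We need two lemmas.

\begin{lemma}\label{lemCore}
With high probability $G(p)[K]$ is $d$--rigid for every set $K$ satisfying
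$$|K|\geq n/20,\qquad p|K|\geq(2+\varepsilon/2)d,\qquad \delta(G(p)[K])\geq 0.8p|K|.$$
\end{lemma}

\begin{lemma}\label{lemPartition}
With high probability the vertex set has a partition $K\cup W_1\cup W_2\cup P$ such that
\begin{itemize}
\item $|K|=(\beta+o(1))n$ and $|W_2\cup P|=o(n)$;
\item in $G(p)$, every vertex outside $P$ has at least $0.85\beta D$ neighbours in $K$ and at least $(1-\beta)D/3$ neighbours in $W_1$;
\item in $G^*$, every vertex of $P$ has at least $d$ neighbours in $K$, and there is a perfect matching between $P$ and $W_2$.
\end{itemize}
\end{lemma}

Given these, we show that $K$ and $W=W_1\cup W_2\cup P$ form a good partition of $G^*$. Properties (G1) and (G2) follow directly from the two lemmas.

Put $\theta=(1-\beta)/(7(C_0+1))$ and $\eta=\theta/(2(C_0+1))$, and let $X$ be a set disjoint from $P$. If $|X|\leq\eta n$, then $|N_{G(p)}(X)\cap W_1|\geq C_0|X|$. Otherwise $X\cup(N_{G(p)}(X)\cap W_1)$ would span at least $(1-\beta)D|X|/6$ edges, contrary to (P2). If $|X|>\eta n$, then by (P3) all but $o(n)$ vertices outside $X$ have a neighbour in $X$.

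These estimates and (P3) show that $G(p)[W_1\cup W_2]$ is a $C_0$--expander, so it has a Hamilton path by Lemma \ref{lemExp}. Adding the matching between $P$ and $W_2$ gives a spanning tree $T$ of $G^*[W]$. It has maximum degree at most $3$, and the vertices of $W_1$ have degree at most $2$.

The same estimates give $(d-1)|N_{G(p)}(X)\cap W_1|\geq|X|$ for every $X\subseteq K$. For large $X$ we use here that either $\beta=1/10$ or $d>D/100\to\infty$. By Hall's theorem there is a map $f:K\to W_1$ along edges, with at most $d-1$ vertices in each fibre. This is (G3), and Lemma \ref{lemGood} gives Theorem \ref{thmProcess}.

\subsection{Proof of Lemma \ref{lemCore}}

The idea of showing that the closure is dense is due to Lew, Nevo, Peled and Raz \cite{LNPR}. Peled and Peleg \cite{PP} combined it with Vill\'anyi's work to treat growing $d$. We need a version which holds for all sets $K$ at once.

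Let $\zeta=\varepsilon/20$. Fix $K$ satisfying the first two conditions of the lemma, and $A\subseteq K$ with $|K\setminus A|\geq n/400$. Let $E$ be the set of pairs in $K$ which are not contained in $A$. Then $|E|\geq|K\setminus A|(|K|-1)/2$, so $|E|=\Omega(n^2)$ and
\begin{equation}\label{eqRank}
(1-3\zeta)p|E|>d|K\setminus A|.
\end{equation}

With probability $1-e^{-\Omega(Dn)}$, at least $(1-\zeta)p|E|$ pairs of $E$ are edges of $G(p)$. Add these edges in random order to the complete graph on $A$. As long as the closure contains fewer than $\zeta|E|$ pairs of $E$, the next edge raises the rank with conditional probability at least $1-\zeta$. The rank can rise at most $d|K\setminus A|$ times. So by \eqref{eqRank} and Chernoff's bound, with probability $1-e^{-\Omega(Dn)}$ the final closure contains at least $\zeta|E|$ pairs of $E$. There are at most $3^n$ pairs $(K,A)$, so with high probability this holds for all of them.

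Now let $K$ be as in the lemma, let $\Gamma=\cl(G(p)[K])$, and let $A$ be a largest clique of $\Gamma$. By Lemma \ref{lemBasic}, every vertex of $K\setminus A$ has fewer than $d$ neighbours in $A$ in the graph $\Gamma$.

Suppose that $|K\setminus A|\geq n/400$. Then $\Gamma$ has at least $\zeta|E|-dn=\Omega(n^2)$ edges inside $K\setminus A$. By Lemma \ref{lemMader} it has an $\Omega(n)$--connected subgraph there. Since $\kappa=o(n)$, Lemma \ref{lemVil} shows that the vertex set $A'$ of this subgraph is a clique of $\Gamma$. Thus $|A|\geq|A'|=\Omega(n)$, and by (P3) there is a matching of size $\kappa$ between $A$ and $A'$. So $\Gamma[A\cup A']$ is $\kappa$--connected, and hence a clique, contrary to the choice of $A$.

Therefore $|K\setminus A|<n/400$. In $G(p)$, each vertex of $K\setminus A$ has at least $0.8p|K|-d\geq 0.3p|K|\geq 0.015D$ neighbours in $K\setminus A$. By (P2) with $\theta=1/200$, the set $K\setminus A$ is empty. \qed

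\subsection{Proof of Lemma \ref{lemPartition}}

Fix a set $U$ of $\beta n$ vertices. Call a vertex \emph{poor} if in $G(p)$ it has fewer than $0.9\beta D$ neighbours in $U$, or fewer than $(1-\beta)D/2$ neighbours outside $U$. Let $P$ be the set of poor vertices. By Chernoff's bound there is $c=c(\varepsilon)\in(0,1)$ such that a given vertex is poor with probability at most $e^{-cD}$. This remains true if its edges to a bounded set of vertices are not counted.

If $D\geq(2/c)\log n$, then with high probability $P=\emptyset$. We then take $K=U$, let $W_1$ be its complement, and put $W_2=\emptyset$. So assume that $D=O(\log n)$. Note that $e^{-cD}\leq n^{-c/2}$, and put $M=\lceil 4/c\rceil$. With high probability the following hold in $G^*$:
\begin{itemize}
\item[(Q1)] any two vertices have at most two common neighbours, and $|P\cup N_{G^*}(P)|=o(n)$;
\item[(Q2)] every vertex is within distance $2$ of fewer than $M$ poor vertices;
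\item[(Q3)] no vertex of degree at most $d+2M$ is within distance $2$ of a poor vertex other than itself.
\end{itemize}

By (P1), it suffices to look for the relevant paths in $G(100p)$. For (Q1), the expected number of copies of $K_{2,3}$ is $O(n^5p^6)=o(1)$. Also, with high probability all degrees are $O(\log n)$ and $|P|\leq n^{1-c/3}$.

A failure of (Q2) gives a tree on at most $2M+1$ vertices, $M$ of them poor. The edges leaving the tree from different vertices are independent of each other and of the tree. So the expected number of such trees is at most $n(\log n)^{O(1)}n^{-cM/2}=o(1)$.

For (Q3), define $q$ by $\Pr[\Bin(n-1,q)\leq d]=n^{-1+c/4}$. Then $q\leq 100p$, and by Lemma \ref{lemMindeg} with high probability $G(q)\subseteq G^*$. Each binomial point probability is at most $2nq=O(\log n)$ times the previous one, so
$$\Pr[\Bin(n-3,q)\leq d+2M]\leq(\log n)^{O(1)}n^{-1+c/4}.$$
Consider the paths of length one or two from a vertex of degree at most $d+2M$ in $G(q)$ to a poor vertex. By the same independence, their expected number is at most $n(\log n)^{O(1)}n^{-1+c/4}n^{-c/2}=o(1)$.

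We now choose distinct \emph{parents} for the poor vertices, each parent being a neighbour in $G^*$ which is not poor. Every poor vertex $v$ should keep at least $d$ neighbours which are neither poor nor parents. If no other poor vertex is within distance $2$ of $v$, any neighbour will do, because $\delta(G^*)\geq d+1$. Otherwise $v$ has more than $d+2M$ neighbours by (Q3). By (Q2), fewer than $2M$ of them are poor or are parents of other vertices, so a greedy choice works.

Let $W_2$ be the set of parents and let $Z=P\cup N_{G^*}(P)$. Put $K=(U\cup Z)\setminus(P\cup W_2)$, and let $W_1$ be the complement of $U\cup Z$. By (Q1) and (Q2), a vertex outside $P$ has at most $3M$ neighbours in $Z$. As $D\to\infty$, the partition has the required properties. \qed

\section{Graphs of large minimum degree}\label{sec-dirac}

Here we prove Theorem \ref{thmDirac}. By Dirac's theorem we may fix $d\geq 2$. Let $n$ be large and let $\delta(G)\geq(n+d-1)/2$.

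\begin{lemma}\label{lemDense}
There is a partition $(K,W)$ of $V(G)$ with $0.09n\leq|K|\leq 0.11n$, such that $G[K]$ is $d$--rigid, $G[W]$ is connected, and every vertex has at least $0.04n$ neighbours in $K$ and at least $0.44n$ neighbours in $W$.
\end{lemma}

This partition satisfies (G1) and (G2). A connected graph of minimum degree $\delta$ has a Hamilton path or a path on more than $2\delta$ vertices \cite{DIR}. So $G[W]$ has a path missing at most $0.03n$ vertices of $W$. Every vertex has at least $0.41n$ neighbours on this path, and at most $0.14n$ vertices of $G$ are off it. We can therefore match the latter greedily into the path. The matching edges inside $W$ extend the path to a spanning tree $T$, and the others define $f$. Thus (G3) holds, and Lemma \ref{lemGood} gives the theorem.

\subsection{Proof of Lemma \ref{lemDense}}

Call a set $A$ \emph{well joined} if any two of its vertices are joined in $G[A]$ by at least $n/100$ internally disjoint paths, each with one or two inner vertices.

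Suppose that $V(G)$ is not well joined, as witnessed by $u$ and $v$. Let $S$ consist of $u$, $v$ and the vertices of a maximal family of such paths between them, so that $|S|\leq 0.03n$. The sets $V_1=N_G(u)\setminus S$ and $V_2=N_G(v)\setminus S$ are disjoint, have no edges between them, and have size at least $0.47n$. Hence a vertex of $V_i$ has at most $0.03n$ non-neighbours in $V_i$. Every vertex has at least $n/5$ neighbours in $V_1$ or in $V_2$. So there is a partition $V(G)=A_1\cup A_2$ with $V_i\subseteq A_i$, in which every vertex of $A_i$ has at least $n/5$ neighbours in $V_i$. Choosing paths with two inner vertices in $V_i$ greedily, we see that both $A_1$ and $A_2$ are well joined.

We assign a bounded number of vertices in advance, according to three cases.
\begin{enumerate}
\item If $V(G)$ is well joined, no vertex is assigned.
\item If $V(G)$ is not well joined and there are $\kappa+1$ disjoint edges between $A_1$ and $A_2$, assign the ends of one of them to $W$ and the ends of the others to $K$.
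\item Otherwise, by K\H{o}nig's theorem, some set $Q$ of at most $\kappa$ vertices covers all edges between $A_1$ and $A_2$. Call a vertex of $Q$ a \emph{hub} if it has at least $n/(10\kappa)$ neighbours in the opposite part. Each $A_i\setminus Q$ contains a vertex $x_i$ whose neighbours in the opposite part are all hubs. If there are $h$ hubs, then
$$n+d-1\leq\deg_G(x_1)+\deg_G(x_2)\leq n-2+h,$$
so $h\geq d+1$. Assign one hub to $W$ and $d$ others to $K$.
\end{enumerate}
Put each remaining vertex independently into $K$ with probability $1/10$, and into $W$ otherwise. By Chernoff's bound, the following hold with high probability. The sizes and degrees are as in the lemma. For any two vertices of one of our well joined sets, $\Omega(n)$ of their paths have all inner vertices in $K$, and $\Omega(n)$ have all inner vertices in $W$. Every hub has $\Omega(n)$ neighbours in each of the sets $K\cap A_i$ and $W\cap A_i$.

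In all three cases $G[W]$ is then connected. In the first two cases $G[K]$ is $\kappa$--connected, and so $d$--rigid. In the third case each $G[K\cap A_i]$ is $\kappa$--connected, and so $d$--rigid. By Lemma \ref{lemBasic} both stay $d$--rigid when the $d$ hubs assigned to $K$ are added, and their union is $d$--rigid. \qed

\section{Concluding remarks}\label{sec-remarks}

Theorem \ref{thmTough} does not cover $d=1$, which is Chv\'atal's original conjecture. The tree in a good partition has maximum degree at most $d+1$, and our argument needs it to branch. The constant $t_d$ we obtain is very large. A large clique with one extra vertex of degree $d$ shows that $t_d>d/2$ is necessary. We do not know whether toughness $O(d)$ suffices, or even toughness $O(d^2)$.

Theorem \ref{thmProcess} determines $\tau_{\mathcal{H}_d}$ only up to a factor $1+o(1)$ once $d$ exceeds $\log n/(1-\log 2)$, because we set aside a linear number of vertices for the tree. The assumption $d=o(\sqrt n)$ comes from the use of Lemma \ref{lemVil} in the proof of Lemma \ref{lemCore}.

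\end{document}
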